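\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathfrak p}
\newcommand{\XX}{\mathfrak X}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Sp}{\mathsf S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\oL}{\overline L}
\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\md}{{\rm mod}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
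\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\FP}{FPdim}


\begin{document}
\title{The Green Ring of a Quasitriangular Hopf Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite dimensional quasitriangular Hopf algebra in characteristic zero, for instance a Drinfeld double, of any representation type. To each prime ideal of $H$-modules we attach an abelian braided tensor category which is finite over its symmetric center. We show that every homomorphism from the Green ring $r(H)$ to a field factors through the Grothendieck ring of one of these categories. We then identify the Benson--Symonds gamma invariants of $H$ with Frobenius--Perron dimensions in finite braided tensor categories of dimension at most $4\dim H$. In particular, the growth rate of the non-projective part of the tensor powers of any module is an algebraic integer, and it lies in a number field depending only on $\dim H$.
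\end{abstract}
\maketitle

\section*{\bf Introduction}

The Green ring $r(H)$ of a finite dimensional Hopf algebra $H$ records how tensor products of modules split into indecomposable summands. It has been computed in a number of cases where the indecomposable modules can be listed. Chen, Van Oystaeyen and Zhang treated the Taft algebras \cite{CVZ}. Chen presented the Green ring of the Drinfeld double $D(H_4)$ of Sweedler's algebra by generators and relations \cite{Ch}, and the doubles of the Taft algebras were treated in \cite{EGST, SMLC}. These doubles are tame. Already the double of the restricted quantum group of $\mathfrak{sl}_2$ is wild \cite{SCLJ}, so a general theory of Green rings of doubles cannot rest on a list of modules.

For finite groups the same difficulty led Benson and Parker \cite{BP} to study the homomorphisms from the Green ring to a field, which they called species. Benson and Symonds \cite{BS} introduced the growth rate $\gamma(M)$ of the non-projective part of $M^{\ot n}$, and Benson \cite{Be} defined an invariant $\gamma_\XX(M)$ for every ideal $\XX$ of modules. Two basic questions raised in these works are whether $\gamma(M)$ is an algebraic integer, and whether $\gamma(M\ot M^*)=\gamma(M)^2$. Zhang, Li and Zhang \cite{ZLZ} recently took up these invariants for Hopf algebras. They showed that the invariant of the maximal ideal is a ring homomorphism for $D(H_4)$ and for a class of Hopf algebras of finite representation type.

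In this paper we treat all finite dimensional quasitriangular Hopf algebras $H$ in characteristic zero, and hence all Drinfeld doubles. We assume nothing about the representation type or the cohomology of $H$. The main results are the following.

\begin{enumerate}
\item Every prime ideal $\pp$ of modules is the kernel of a braided monoidal functor from $\md H$ to an abelian tensor category $\cA_\pp$. Every species of $r(H)$ factors through one of the Grothendieck rings $G_0(\cA_\pp)$ (Theorem \ref{4.5}).
\item Trivializing the symmetric center of $\cA_\pp$ gives a \emph{finite} braided tensor category $\cM_\pp$ of Frobenius--Perron dimension at most $4\dim H$. The invariant $\gamma_\pp(M)$ is the Frobenius--Perron dimension of the image of $M$ in $\cM_\pp$ (Theorem \ref{5.5}).
\item For every ideal $\XX$ and every module $M$, the number $\gamma_\XX(M)$ is an algebraic integer in a number field depending only on $\dim H$, and $\gamma_\XX(M\ot M^*)=\gamma_\XX(M)^2$ (Theorems \ref{3.3} and \ref{5.6}).
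\end{enumerate}

Several of our tools come from earlier work. Symmetric group actions were used to control tensor powers by Deligne \cite{De} and by Coulembier, Ostrik and Tubbenhauer \cite{COT}; here braid groups take their place. The construction of abelian categories from morphisms that split after tensoring with an object is due to Benson, Etingof and Ostrik \cite{BEO} and to Coulembier \cite{Co}. Our task is to prove that such splittings exist at every prime. The closest results to (1) are those of O'Sullivan \cite{OS} for symmetric categories and of Coulembier, Etingof and Ostrik \cite{CEO} for quantum tilting modules. For the maximal ideal one is dealing with the semisimplification studied in \cite{EO}. We also use quotients of functor categories as in \cite{BKS}, Lyubashenko's quotient of the coend \cite{Ly}, a Perron--Frobenius argument from \cite{KMMZ, CST}, and a dimension count in the manner of Shimizu \cite{Sh}.

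Section 1 fixes notation and states the results that we quote. In Section 2 we bound the size of the summands of a tensor power. In Section 3 we show that $\gamma_\pp$ is a ring homomorphism for each prime $\pp$, and we express $\gamma_\XX$ in terms of primes. In Section 4 we construct $\cA_\pp$. In Section 5 we construct $\cM_\pp$, prove (2) and (3), and return to $D(H_4)$.

\section{\bf Preliminaries}

The field $k$ is algebraically closed of characteristic zero, and $H$ is a finite dimensional quasitriangular Hopf algebra over $k$. Modules are finite dimensional left modules. They form a rigid braided category $\md H$ with braiding $c$. We write $mM$ for the direct sum of $m$ copies of $M$, and $\ell(X)$ for the length of an object $X$. General references are \cite{EGNO, Ka}.

\subsection{Green rings and gamma invariants}

The Green ring $r(H)$ is the free abelian group on the isomorphism classes of indecomposable modules, with product induced by $\ot$. It is commutative. A \emph{species} is a ring homomorphism from $r(H)$ to a field.

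An \emph{ideal} is a class $\XX$ of modules with $0\in\XX$ and $k\notin\XX$ which is closed under isomorphisms, finite direct sums, direct summands and tensor products with arbitrary modules. It is \emph{prime} if $M\ot N\in\XX$ implies $M\in\XX$ or $N\in\XX$. Recall that $M^{**}\cong M$ and that $M$ is a summand of $M\ot M^*\ot M$. Hence if $M\notin\XX$, then none of $M^*$, $M\ot M^*$ and $M^{\ot n}$ lies in $\XX$.

Decompose $M$ into indecomposable summands and discard those in $\XX$. Let $c_\XX(M)$ be the dimension of what remains, and let $b_\XX(M)$ be the largest multiplicity of a remaining summand. Both are $0$ if $M\in\XX$. Since $c_\XX(M\ot N)\le c_\XX(M)c_\XX(N)$, we can define
$$\gamma_\XX(M)=\lim_{n\to\infty}c_\XX(M^{\ot n})^{1/n}=\inf_{n\ge1}c_\XX(M^{\ot n})^{1/n}.$$
We have $\gamma_\XX(M^*)=\gamma_\XX(M)$, and $1\le\gamma_\XX(M)\le\dim M$ for $M\notin\XX$. If $H$ is not semisimple, the projective modules form an ideal, whose invariant is $\gamma(M)$.

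\subsection{Braided tensor categories}\label{1.2}

A \emph{tensor category} over a field $K$ is a $K$-linear abelian rigid monoidal category with $\End(\one)=K$, objects of finite length and finite dimensional Hom spaces. In a braided category, $X$ is \emph{transparent} if $c_{Y,X}c_{X,Y}=\id$ for all $Y$. The transparent objects form the \emph{symmetric center}. We use four known results.

\smallskip
(A) \cite[0.5, 2.9, 2.11]{De}. Let $\cE$ be a symmetric tensor category in characteristic zero, containing an object $\Pi$ with $\Pi\ot\Pi\cong\one$ and $c_{\Pi,\Pi}=-1$. Suppose that $\ell(E^{\ot n})$ grows at most exponentially for each $E\in\cE$. Then there is a commutative algebra $A\ne0$ in $\Ind\cE$ such that each $A$-module $A\ot E$ with $E\in\cE$ is isomorphic to $pA\oplus q(A\ot\Pi)$ for some integers $p,q\geq0$. (If the base field is not algebraically closed, extend scalars first and regard the resulting algebra as an algebra in $\Ind\cE$.)

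\smallskip
(B) \cite{Ly}, \cite[Chapter 6]{TV}. Let $\cB$ be a braided tensor category. Let $L\in\Ind\cB$ be its coend, with structure maps $i_X:X^*\ot X\to L$ and corresponding natural maps $\delta_X:X\to X\ot L$. For a morphism $\beta:L\ot L\to T$ put
$$\beta_{X,Y}=(X\ot Y\ot\beta)(X\ot c_{L,Y}\ot L)(\delta_X\ot\delta_Y):X\ot Y\to X\ot Y\ot T.$$
The morphisms $\beta_{X,Y}$ and $\beta(i_X\ot i_Y)$ determine each other by duality and braiding. The object $L$ is a Hopf algebra, the $\delta_X$ are coactions, and the product $m$ satisfies $m_{X,Y}=\delta_{X\ot Y}$. There is a Hopf pairing $\omega:L\ot L\to\one$ with $\omega_{X,Y}=c_{Y,X}c_{X,Y}$. The coend of $\md H$ is a module of dimension $\dim H$.

\smallskip
(C) \cite{BKLT, Ta}. A Hopf algebra $B$ in a braided tensor category, with product $m$, coproduct $\Delta$ and unit $\eta$, has a bijective antipode. There are an invertible object $T$ and a morphism $\lambda:B\to T$ such that $(B\ot\lambda)\Delta=\eta\ot\lambda$ and the pairing $\lambda m:B\ot B\to T$ is non-degenerate.

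\smallskip
(D) \cite[Lemma 6.2.4]{EGNO}. Let $\Phi:\cB\to\cD$ be a tensor functor between finite tensor categories over an algebraically closed field. Suppose that $\Phi$ is surjective, that is, every object of $\cD$ is a subquotient of an object in its image. If $I$ is the right adjoint of $\Phi$, then $\FP(\cB)=\FP I(\one)\cdot\FP(\cD)$.

\smallskip
The following observation will be used twice.

\begin{lemma}\label{1.1}
In a closed braided monoidal abelian category, let $Z$ be a rigid object such that $Z\ot-$ is faithful. If $Z\ot Q$ is rigid, then so is $Q$.
\end{lemma}

\begin{proof}
Let $[-,-]$ be the internal Hom. The object $Q$ is rigid if and only if the canonical map $N\ot[Q,\one]\to[Q,N]$ is invertible for all $N$. Since $[Z\ot Q,N]\cong[Q,N]\ot Z^*$, tensoring this map with $Z^*$ gives the canonical map for $Z\ot Q$. The functor $-\ot Z^*$ is exact and faithful, so it reflects isomorphisms.
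\end{proof}

\section{\bf The tensor powers of a module}

The braid group $B_n$ acts on $M^{\ot n}$ by $H$-module automorphisms. In this section we show that this representation has few composition factors.

Let $\Sp^\lambda$ be the simple module of the symmetric group $\Sy_n$ attached to a partition $\lambda$. For a finite dimensional $kB_n$-module $U$, let $\sigma(U)$ be the number of composition factors on which the pure braid group acts trivially. These are the factors of the form $\Sp^\lambda$.

\begin{lemma}\label{2.1}
Let $W$ be a super vector space of total dimension $w$. With the signed permutation action of $\Sy_n$, the module $W^{\ot n}$ has length at most $(n+1)^{w^2}$.
\end{lemma}

\begin{proof}
The module is semisimple, so its length is at most $\dim\End_{\Sy_n}(W^{\ot n})$. The group $\Sy_n$ permutes the matrix units of $\End(W^{\ot n})$ up to sign, with at most $(n+1)^{w^2}$ orbits.
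\end{proof}

Let $V$ be the direct sum of one copy of each simple $H$-module.

\begin{lemma}\label{2.2}
For each module $M$ there is a constant $C$ such that $\sigma(M^{\ot n})\le(n+1)^C\sigma(V^{\ot n})$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Put $r=6\dim V$. We first show that $\lambda_{r+1}\le r$ for every composition factor $\Sp^\lambda$ of $V^{\ot n}$. Otherwise $\lambda$ contains the square partition $\mu$ of $m=(r+1)^2$. The restriction of $V^{\ot n}$ to $B_m$ is a direct sum of copies of $V^{\ot m}$. By the branching rule, $\Sp^\mu$ is then a composition factor of $V^{\ot m}$. But the hook length formula gives
$$\dim\Sp^\mu\ge\frac{m!}{(2r+1)^m}\ge\Big(\frac{r+1}{6}\Big)^m>(\dim V)^m,$$
a contradiction. By the hook theorem of Berele and Regev \cite{BR}, it follows that each such $\Sp^\lambda$ occurs in $(k^{r|r})^{\ot n}$.

Now choose a composition series of $M$, of length $e$, and filter $M^{\ot n}$ by total degree. This filtration is $B_n$-stable, and the associated graded $B_n$-module is $({\rm gr}M)^{\ot n}$. As ${\rm gr}M$ is a summand of $V\ot k^e$, we get
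$$\sigma(M^{\ot n})\le\sigma\big(V^{\ot n}\ot(k^e)^{\ot n}\big),$$
where $B_n$ acts on $(k^e)^{\ot n}$ through $\Sy_n$.

Let $U$ be a composition factor of $V^{\ot n}$. If the pure braid group acts non-trivially on $U$, then by Clifford's theorem it has no trivial composition factor in $U$. In that case $\sigma(U\ot(k^e)^{\ot n})=0$. If $U=\Sp^\lambda$, then $U\ot(k^e)^{\ot n}$ is a summand of $(k^{re|re})^{\ot n}$, and Lemma \ref{2.1} applies. So we may take $C=(2re)^2$.
\end{proof}

\begin{proposition}\label{2.3}
For each module $M$, the length of $M^{\ot n}$ as a $kB_n$-module is at most $n^{O(\log n)}$.
\end{proposition}

\begin{proof}
Put $s_n=\sigma(V^{\ot n})$. Doubling each strand defines a homomorphism $B_n\to B_{2n}$ which takes pure braids to pure braids. The pullback of $V^{\ot2n}$ along it is $(V\ot V)^{\ot n}$. Hence Lemma \ref{2.2} gives
$$s_{2n}\le\sigma\big((V\ot V)^{\ot n}\big)\le(n+1)^Cs_n.$$
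Restriction from $B_{n+1}$ to $B_n$ gives $s_{n+1}\le(\dim V)s_n$. These two inequalities imply $s_n\le n^{O(\log n)}$. By Lemma \ref{2.2}, $\sigma(M^{\ot n})\le n^{O(\log n)}$ for every $M$.

Let $R$ be the $R$-matrix of $H$. The Hopf algebra $H^{\rm op}$ is quasitriangular with $R$-matrix $R^{-1}$, and it acts on the dual space $M'$ of $M$. The $B_n$-module $M'^{\ot n}$ is the contragredient $U^*$ of $U=M^{\ot n}$. For each composition factor $D$ of $U$, the module $D\ot D^*$ has a trivial composition factor. Therefore
$$\ell(U)\le\sigma(U\ot U^*)=\sigma\big((M\ot M')^{\ot n}\big).$$
Now apply the first paragraph to the module $M\ot M'$ over $H\ot H^{\rm op}$.
\end{proof}

\begin{corollary}\label{2.4}
Let $v:X\to Y$ be a module map. There is a function $q$ with $q(n)^{1/n}\to1$ such that, for each $n$, the map $v^{\ot n}$ is isomorphic to a direct sum $\bigoplus_im_iv_i$, where $m_i\ge1$, $v_i:X_i\to Y_i$ and $\sum_i(\dim X_i+\dim Y_i)\le q(n)$.
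\end{corollary}

\begin{proof}
Let $\Lambda$ be the image of $kB_n$ in $\End_H(X^{\ot n})\times\End_H(Y^{\ot n})$. The map $v^{\ot n}$ is $\Lambda$-linear. Write $1\in\Lambda$ as a sum of orthogonal primitive idempotents. Let the $e_i$ represent their conjugacy classes, and let $m_i$ be the number of idempotents in the class of $e_i$. Conjugate idempotents cut out isomorphic summands of $v^{\ot n}$. So we may take $X_i=e_iX^{\ot n}$ and $Y_i=e_iY^{\ot n}$. For any $\Lambda$-module $U$ we have $\sum_i\dim e_iU=\ell(U)$, and Proposition \ref{2.3} finishes the proof.
\end{proof}

\begin{corollary}\label{2.5}
$\gamma_\XX(M)=\lim_nb_\XX(M^{\ot n})^{1/n}$ for every ideal $\XX$ and every module $M$.
\end{corollary}

\begin{proof}
Take $v=\id_M$ in Corollary \ref{2.4}. If $X_i\notin\XX$, then $m_i\le b_\XX(M^{\ot n})$. Hence $b_\XX(M^{\ot n})\le c_\XX(M^{\ot n})\le q(n)b_\XX(M^{\ot n})$.
\end{proof}

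\section{\bf The gamma invariants of prime ideals}

Call a species $d:r(H)\to\mathbb R$ \emph{positive} if $0\le d(M)\le\dim M$ for all modules $M$. The positive species form a compact set in the topology of pointwise convergence.

\begin{lemma}\label{3.1}
If $d$ is a positive species, then $\pp=\{M\mid d(M)=0\}$ is a prime ideal and $d=\gamma_\pp$.
\end{lemma}

\begin{proof}
The first assertion is clear. From $d(M)^n\le c_\pp(M^{\ot n})$ we get $d(M)\le\gamma_\pp(M)$, and likewise $d(M^*)\le\gamma_\pp(M)$. If $T\notin\pp$, then $d(T)d(T^*)\ge1$, because $T$ is a summand of $T\ot T^*\ot T$. Apply this to an indecomposable summand $T\notin\pp$ of $M^{\ot n}$ of largest multiplicity. We obtain $d(M)^nd(M^*)^n\ge b_\pp(M^{\ot n})^2$. By Corollary \ref{2.5}, $d(M)d(M^*)\ge\gamma_\pp(M)^2$. Hence $d(M)=\gamma_\pp(M)$.
\end{proof}

\begin{lemma}\label{3.2}
If $M\notin\XX$, there is a positive species $d$ which vanishes on $\XX$ and satisfies $d(M)=\gamma_\XX(M)$.
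\end{lemma}

\begin{proof}
Put $\gamma=\gamma_\XX(M)$. Let $\Sigma$ be the set of additive maps $\phi:r(H)\to\mathbb R$ which vanish on $\XX$ and satisfy $\phi(k)=1$ and
$$0\le\phi(X\ot Y)\le(\dim X)\phi(Y)$$
for all modules $X$ and $Y$. It is convex and compact. For $0<t<1/\gamma$ put
$$\phi_t(X)=\frac1{z(t)}\sum_{n\ge0}t^nc_\XX(X\ot M^{\ot n}),\qquad z(t)=\sum_{n\ge0}t^nc_\XX(M^{\ot n}).$$
Then $\phi_t\in\Sigma$ and $t\phi_t(M\ot X)=\phi_t(X)-c_\XX(X)/z(t)$. Since $c_\XX(M^{\ot n})\ge\gamma^n$, we have $z(t)\to\infty$ as $t\to1/\gamma$. Taking a limit point, we see that the closed convex set
$$\Sigma_0=\{\phi\in\Sigma\mid\phi(M\ot X)=\gamma\phi(X)\mbox{ for all }X\}$$
is not empty.

For each module $Y$, the formula $\phi\mapsto\phi((k\oplus Y)\ot-)/(1+\phi(Y))$ defines a continuous self-map of $\Sigma_0$. By Zorn's lemma, there is a minimal non-empty closed convex subset $\Sigma_1\subseteq\Sigma_0$ stable under all these maps. Fix $Y$. By the Schauder--Tychonoff theorem the corresponding map has a fixed point $\psi\in\Sigma_1$, and then $\psi(Y\ot-)=a\psi$ with $a=\psi(Y)$. The set of $\phi\in\Sigma_1$ with $\phi(Y\ot-)=a\phi$ is closed and convex. It is stable under all the maps because $r(H)$ is commutative, so it equals $\Sigma_1$. Thus every $d\in\Sigma_1$ satisfies $d(Y\ot X)=d(Y)d(X)$ for all $X$ and $Y$.
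\end{proof}

\begin{theorem}\label{3.3}
$(1)$ For each prime ideal $\pp$, the function $\gamma_\pp$ extends to a ring homomorphism $r(H)\to\mathbb R$. These are exactly the positive species.\\
$(2)$ For each ideal $\XX$ and each module $M$ we have $\gamma_\XX(M)=\max\gamma_\pp(M)$, where $\pp$ runs over the prime ideals containing $\XX$.\\
$(3)$ $\gamma_\XX(M\ot M^*)=\gamma_\XX(M)^2$.
\end{theorem}

\begin{proof}
(1) Let $X_1,\dots,X_m\notin\pp$. Lemma \ref{3.2}, applied to their tensor product, gives a positive species $d$ which vanishes on $\pp$ and is nonzero on each $X_i$. By Lemma \ref{3.1}, $d(X_i)\ge1$. By compactness, some positive species vanishes on $\pp$ and is at least $1$ on every module outside $\pp$. It equals $\gamma_\pp$ by Lemma \ref{3.1}. The same lemma gives the second assertion.

(2) If $\pp\supseteq\XX$, then $\gamma_\pp\le\gamma_\XX$. For $M\notin\XX$, equality at $M$ is attained by Lemmas \ref{3.1} and \ref{3.2}. The case $M=k$ shows that some prime contains $\XX$, which settles the case $M\in\XX$.

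(3) This follows from (1), (2) and $\gamma_\pp(M^*)=\gamma_\pp(M)$.
\end{proof}

By (2), a maximal ideal is prime. So its gamma invariant is always a ring homomorphism, as was shown for $D(H_4)$ in \cite{ZLZ}.

\section{\bf The tensor category of a prime ideal}

In this section $\pp$ is a prime ideal and $d=\gamma_\pp$. The letter $Z$, with or without decorations, denotes a module outside $\pp$.

Let $f:X\to Y$ be a module map. By the Krull--Schmidt theorem, $f\cong\id_U\oplus f'$ with $f'$ in the radical of the category $\md H$. Put $\nu(f)=d(U)$. Equivalently, $\nu(f)=\sum_Td(T)r_T(f)$, where $T$ runs over the indecomposable modules and $r_T(f)$ is the rank of the linear map
$$\Hom_H(T,X)/{\rm rad}(T,X)\to\Hom_H(T,Y)/{\rm rad}(T,Y).$$
We define
$$\rk f=\sup_{Z}\frac{\nu(Z\ot f)}{d(Z)}.$$

\begin{lemma}\label{4.1}
$(1)$ We have $\rk(gf)\le\min(\rk f,\rk g)$ and $\rk(f+g)\le\rk f+\rk g$ whenever these make sense. Moreover, $\rk(f\oplus g)=\rk f+\rk g$, $\rk\id_X=d(X)$ and $\rk(W\ot f)=d(W)\rk f$.\\
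$(2)$ For each $\varepsilon>0$ there is $Z$ such that $Z\ot f\cong\id_U\oplus f'$ with $\rk f'<\varepsilon d(Z)$.\\
$(3)$ $\rk(f\ot g)=\rk f\cdot\rk g$.\\
$(4)$ If $w:W\to k$ and $\rk w>0$, then some $Z\ot w$ is a split epimorphism. If $f:X\to Y$ and $\rk f>0$, then $\rk f\ge1/d(Y)$.
\end{lemma}

\begin{proof}
(1) The first four statements hold for $\nu$. Also $\nu(Z'\ot f)\ge d(Z')\nu(f)$, so the ratio defining $\rk f$ does not decrease when $Z$ is replaced by $Z'\ot Z$. Thus the supremum can be approached for several maps at once, and along multiples of a given module outside $\pp$. All five statements follow.

(2) Write $Z\ot f\cong\id_U\oplus f'$ with $f'$ in the radical. By (1), $\rk f'=d(Z)\rk f-\nu(Z\ot f)$. For suitable $Z$ this is less than $\varepsilon d(Z)$.

(3) Let $X'$ be the source of $g$, and choose $Z$ as in (2). By (1),
$$d(Z)\rk(f\ot g)=d(U)\rk g+\rk(f'\ot g).$$
Here $\rk(f'\ot g)\le\varepsilon d(Z)d(X')$ and $|d(U)-d(Z)\rk f|<\varepsilon d(Z)$. Divide by $d(Z)$ and let $\varepsilon\to0$.

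(4) We have $\nu(Z\ot w)>0$ for some $Z$, which we may take to be indecomposable. Then $Z\ot w:Z\ot W\to Z$ is not in the radical, so it is a split epimorphism. In particular $\rk w=1$. Now let $w=\ev(Y^*\ot f):Y^*\ot X\to k$. Since $f$ factors through $Y\ot w$, we have $\rk w>0$. Hence $1=\rk w\le d(Y)\rk f$.
\end{proof}

The maps of rank zero form a tensor ideal. Let $\cT$ be the quotient of $\md H$ by this ideal. It is a rigid braided Krull--Schmidt category on which $\rk$ is defined. An endomorphism of rank zero of an indecomposable module outside $\pp$ is not invertible. It follows that the zero objects of $\cT$ are the modules in $\pp$, and that two modules are isomorphic in $\cT$ exactly when they agree up to summands in $\pp$. Also, $Z\ot f=0$ in $\cT$ implies $f=0$.

\begin{lemma}\label{4.2}
If $v:X\to Y$ is a monomorphism in $\cT$, then $\rk v=d(X)$.
\end{lemma}

\begin{proof}
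We may assume $X\notin\pp$. Tensoring with an object has a left adjoint, so it preserves monomorphisms. Hence $v^{\ot n}$ is a monomorphism in $\cT$. Lift $v$ to a module map and apply Corollary \ref{2.4}. Among the indices $i$ with $X_i\notin\pp$, choose one with $m_i$ maximal. Then $d(X)^n\le q(n)m_i$. The map $v_i$ is a monomorphism in $\cT$ with nonzero source, so it is nonzero. By Lemma \ref{4.1},
$$(\rk v)^n\ge m_i\rk v_i\ge m_i/q(n)\ge d(X)^n/q(n)^2.$$
Taking $n$-th roots gives $\rk v\ge d(X)$. The reverse inequality always holds.
\end{proof}

A morphism $f$ of $\cT$ is \emph{split} if $fgf=f$ for some $g$. Equivalently, $f$ is isomorphic to the direct sum of an identity and a zero morphism. The next result is the key step.

\begin{proposition}\label{4.3}
For every morphism $f:X\to Y$ of $\cT$ there is $Z$ such that $Z\ot f$ is split.
\end{proposition}

\begin{proof}
Let $u:k\to Y\ot X^*$ be the morphism corresponding to $f$, and put $h=f\ot f^*:X\ot Y^*\to Y\ot X^*$. For $\phi:Z\ot X\to Z\ot Y$, let $\hat\phi:Z\to Z\ot Y\ot X^*$ be the corresponding morphism. It factors through $\phi\ot X^*$, so $\rk\hat\phi\le d(X)\rk\phi$. In the same way, $g:Z\ot Y\to Z\ot X$ corresponds to $\hat g:Z\to Z\ot X\ot Y^*$. Under this correspondence $Z\ot f$ becomes $Z\ot u$, and $(Z\ot f)g(Z\ot f)$ becomes $(Z\ot h)\hat g$. Thus $Z\ot f$ is split if and only if $Z\ot u$ factors through $Z\ot h$.

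By Lemma \ref{4.1}(2), there is $Z$ with $Z\ot f\cong\id_U\oplus f'$ and $d(X)\rk f'<d(Z)$. Let $g$ be the inverse of $Z\ot f$ on the first summand and zero on the second. Then $\phi=Z\ot f-(Z\ot f)g(Z\ot f)$ has the same rank as $f'$. Therefore
$$\hat\phi=Z\ot u-(Z\ot h)\hat g$$
has rank less than $d(Z)$. By Lemma \ref{4.2} it is not a monomorphism. Choose $0\ne w:W\to Z$ in $\cT$ with $\hat\phi w=0$. Then $(Z\ot u)w$ factors through $Z\ot h$.

Let $w':Z^*\ot W\to k$ correspond to $w$. Then $w'\ne0$, and by adjunction $uw'$ factors through $h$. By Lemma \ref{4.1}(4), some $Z'\ot w'$ is a split epimorphism. Hence $Z'\ot u$ factors through $Z'\ot h$, and $Z'\ot f$ is split.
\end{proof}

Consider the category of $k$-linear functors from $\cT^{\rm op}$ to vector spaces, with the Day convolution product. It contains $\cT$ as the representable functors, and tensoring with a representable functor is exact. Call a functor \emph{negligible} if each finitely generated subfunctor $Q$ of it satisfies $Z\ot Q=0$ for some $Z$.

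\begin{lemma}\label{4.4}
The negligible functors form a localizing subcategory. The quotient $\cG$ is a closed braided monoidal Grothendieck category with the following properties.\\
$(1)$ Each functor $Z\ot-$ on $\cG$ is exact and faithful.\\
$(2)$ The functor $\cT\to\cG$ is faithful and braided monoidal.\\
$(3)$ If $X,Y\in\cT$ and $\phi:X\to Y$ is a morphism of $\cG$, then some $Z\ot\phi$ lies in $\cT$.
\end{lemma}

\begin{proof}
Negligible functors are closed under subobjects, quotients and tensor products with objects of $\cT$. They are closed under direct sums because $\pp$ is prime. For extensions, let $Q$ be finitely generated, with $Q'\subseteq Q$ and $Q/Q'$ negligible. Then $Z\ot(Q/Q')=0$ for some $Z$. So $Z\ot Q=Z\ot Q'$ is finitely generated and negligible, and it is killed by some $Z'$. Thus the subcategory is localizing.

Resolving an arbitrary functor $Q$ by direct sums of representable functors, we see that all ${\rm Tor}_i(Q,N)$ are negligible when $N$ is. Hence $Q\ot-$ preserves morphisms with negligible kernel and cokernel, and the braided monoidal structure passes to $\cG$. The tensor product of $\cG$ preserves colimits, so $\cG$ is closed.

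If $Z\ot Q$ is negligible, then so is $Q$. This gives (1). An object of $\cT$ has no nonzero negligible subfunctor, since $Z\ot w=0$ implies $w=0$. This gives (2). It also shows that $\phi$ in (3) is represented by a map $X'\to Y$, where $X'\subseteq X$ and $X/X'$ is negligible. As $X/X'$ is finitely generated, $Z\ot X'=Z\ot X$ for some $Z$. This gives (3).
\end{proof}

Let $\cA_\pp$ be the full subcategory of those $Q\in\cG$ for which some $Z\ot Q$ is isomorphic to an object of $\cT$. Let $F_\pp:\md H\to\cA_\pp$ be the natural functor. It is additive and braided monoidal, but in general not exact.

For a species $s$, let $\pp_s$ be the class of modules $M$ such that $s$ vanishes on every summand of every $X\ot M$. This is an ideal. It is prime, because $s(N)\neq0$ and $s(N')\ne0$ imply $s(N\ot N')\ne0$.

\begin{theorem}\label{4.5}
Let $\pp$ be a prime ideal.\\
$(1)$ $\cA_\pp$ is a braided tensor category over an extension field of $k$. We have $F_\pp(M)=0$ if and only if $M\in\pp$, and every object of $\cA_\pp$ is a quotient of some $F_\pp(M)$.\\
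$(2)$ Every species $s$ with $\pp_s=\pp$ factors through the ring homomorphism $r(H)\to G_0(\cA_\pp)$ induced by $F_\pp$.\\
$(3)$ $d=\gamma_\pp$ extends to a ring homomorphism $d:G_0(\cA_\pp)\to\mathbb R$ with $\ell(Q)\le d(Q)$ for all $Q\in\cA_\pp$.
\end{theorem}

\begin{proof}
The subcategory $\cA_\pp$ is closed under $\oplus$ and $\ot$. If $\phi$ is a morphism of $\cA_\pp$, then by Lemma \ref{4.4}(3) and Proposition \ref{4.3} some $Z\ot\phi$ is isomorphic to a split morphism of $\cT$. Hence the kernel and cokernel of $\phi$ lie in $\cA_\pp$, and $\cA_\pp$ is abelian. By Lemma \ref{1.1}, each $Q\in\cA_\pp$ is rigid. Dualizing an isomorphism $Z\ot Q\cong X$ with $X\in\cT$ shows that $Q^*\in\cA_\pp$. By Lemma \ref{4.4}(2), $F_\pp$ kills exactly $\pp$.

The map $\ev:Z^*\ot Z\to\one$ is an epimorphism in $\cG$, since it becomes a split epimorphism after tensoring with $Z$. So if $Z\ot Q\cong X\in\cT$, then $Q$ is a quotient of $Z^*\ot X$. Applying this also to the kernel, we see that $Q$ is the cokernel of a morphism $\phi:X'\to X''$ of $\cG$ with $X',X''\in\cT$. If $Z'\ot\phi$ lies in $\cT$, then so does $\phi(\ev\ot X'):Z'^*\ot Z'\ot X'\to X''$, which has the same cokernel. Thus every $Q\in\cA_\pp$ is the cokernel of a morphism $f$ of $\cT$.

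We now prove (2). Consider the following conditions on a module $N$.
\begin{itemize}
\item[(a)] $N\ot f$ is split, for a given morphism $f$ of $\cT$.
\item[(b)] $N\ot\phi$ and $N\ot\phi^{-1}$ lie in $\cT$, for a given isomorphism $\phi$ of $\cG$ between objects of $\cT$.
\item[(c)] A given short exact sequence of $\cA_\pp$ splits after tensoring with $N$.
\end{itemize}
Each condition holds for some module outside $\pp$, and each passes from $N$ to all summands of all $X\ot N$. Since $\pp=\pp_s$, each therefore holds for some $Z$ with $s(Z)\ne0$.

By (a), for $Q\in\cA_\pp$ there are $Z$ and $X\in\cT$ with $s(Z)\ne0$ and $Z\ot Q\cong X$. Put
$$s(Q)=s(X)/s(Z).$$
If also $Z'\ot Q\cong X'$, then $Z'\ot X\cong Z\ot X'$ in $\cG$. By (b), these objects become isomorphic in $\cT$ after tensoring with a module on which $s$ is nonzero. Hence $s(Z')s(X)=s(Z)s(X')$, and $s(Q)$ is well defined. It is multiplicative and additive on direct sums. By (c) it is additive on short exact sequences. This proves (2).

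Take $s=d$. Then $d(Q)=d(Q^*)>0$ for $Q\ne0$. Let $J$ be a subobject of $\one$. By exactness of $\ot$, the zero map $J\to\one/J$ is the composite of an epimorphism $J\to J\ot(\one/J)$ and a monomorphism $J\ot(\one/J)\to\one/J$. So $J\ot(\one/J)=0$ and $d(J)d(\one/J)=0$. Thus $\one$ is simple, and $\End(\one)$ is a field. If $Q\ne0$, then $\one$ embeds in $Q\ot Q^*$, so $d(Q)\ge1$. Hence $\ell(Q)\le d(Q)$ for all $Q$. Finally, the dimension of $\Hom(Q,Q')\cong\Hom(\one,Q'\ot Q^*)$ over $\End(\one)$ is at most $\ell(Q'\ot Q^*)$. This completes the proof of (1) and (3).
\end{proof}

Recall that $x\in r(H)$ is \emph{algebraic} if it is a root of a nonzero polynomial over $\mathbb Z$.

\begin{corollary}\label{4.6}
An element of $r(H)$ is nilpotent, respectively algebraic, if and only if its image in $G_0(\cA_\pp)$ is nilpotent, respectively algebraic, for every prime ideal $\pp$.
\end{corollary}

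\begin{proof}
If $x$ is not nilpotent, some species is nonzero on $x$. If $x$ is not algebraic, some prime ideal of the ring $r(H)$ avoids the multiplicative set $\mathbb Z[x]\setminus\{0\}$. So some species takes a transcendental value at $x$. In both cases Theorem \ref{4.5}(2) applies. The converse is clear.
\end{proof}

\section{\bf Finite categories and the values of the gamma invariants}

We keep $\pp$ and $d$ as in Section 4. Let $H'=H\ot k\mathbb Z_2$ be the quasitriangular Hopf algebra whose modules are the $\mathbb Z_2$-graded $H$-modules, with the Koszul sign in the braiding. Similarly, let $\cA$ be the category of $\mathbb Z_2$-graded objects of $\cA_\pp$, and put $d(X_0\oplus X_1)=d(X_0)+d(X_1)$. The functor $F_\pp$ extends to a functor $\md H'\to\cA$. Let $\cE$ be the symmetric center of $\cA$. It contains the unit object placed in odd degree, which we call $\Pi$.

The source of finiteness is that all double braidings are computed by a single finite dimensional Hopf algebra. We use the notation of Section \ref{1.2}.

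\begin{lemma}\label{5.1}
Let $\cB$ be a braided tensor category, and let $G:\md H'\to\cB$ be an additive braided monoidal functor such that every object of $\cB$ is a quotient of some $G(M)$. Let $J$ be the largest subobject of the coend $L$ of $\cB$ with $\omega(J\ot L)=0$, and put $\oL=L/J$.\\
$(1)$ $\oL$ is a Hopf algebra in $\cB$. It is a subquotient of $G(L')$, where $L'$ is the coend of $\md H'$.\\
$(2)$ There is $Y\in\cB$ such that $i_Y$ induces an epimorphism $Y^*\ot Y\to\oL$.\\
$(3)$ An object of $\cB$ is transparent if and only if $\oL$ coacts trivially on it.
\end{lemma}

\begin{proof}
Since $\omega$ is a Hopf pairing, its radical $J$ is a Hopf ideal; compare \cite{Ly}. The object $L$ is the directed union of the images of the maps $i_{G(M)}$. Let $i'_M$ and $\omega'$ be the structure maps and the pairing of $L'$. As $G$ is braided,
$$\omega(i_{G(M)}\ot i_{G(N)})=G(\omega')\big(G(i'_M)\ot G(i'_N)\big)$$
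for all $M$ and $N$. Hence $i_{G(M)}$ maps the kernel of $G(i'_M)$ into $J$. So the image of $i_{G(M)}$ in $\oL$ is a subquotient of $G(L')$. These images have bounded length, and therefore one of them is all of $\oL$. This proves (1) and (2).

By (B), $X$ is transparent if and only if $\omega((i_X-\eta\,\ev_X)\ot i_N)=0$ for all $N\in\cB$. This says that $i_X-\eta\,\ev_X$ has image in $J$, which is (3).
\end{proof}

Apply Lemma \ref{5.1} to $\cB=\cA$, and fix $Y$ as in part (2). Let $\lambda:\oL\to T$ be as in (C). For $X\in\Ind\cA$, with its coaction $\delta_X$ of $\oL$, put $\lambda_X=(X\ot\lambda)\delta_X:X\to X\ot T$. Since $T$ is invertible, the image of $\lambda_X$ is $\Theta(X)\ot T$ for a unique subobject $\Theta(X)$ of $X$.

\begin{lemma}\label{5.2}
$(1)$ $\Theta$ is an additive functor $\Ind\cA\to\Ind\cE$ which preserves monomorphisms and epimorphisms.\\
$(2)$ $\Theta(E\ot X)=E\ot\Theta(X)$ for $E\in\Ind\cE$.\\
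$(3)$ If $X\ne0$, then $\Theta(X\ot Y)\ne0$.
\end{lemma}

\begin{proof}
The identity $(\oL\ot\lambda)\Delta=\eta\ot\lambda$ shows that $\oL$ coacts trivially on $\Theta(X)$. So $\Theta(X)$ is transparent by Lemma \ref{5.1}(3). The image of a natural transformation between exact functors preserves monomorphisms and epimorphisms. This gives (1). If $E$ is transparent, its coaction is trivial, so $\lambda_{E\ot X}=E\ot\lambda_X$. This gives (2).

For (3) we may assume $X\in\cA$. We have $\lambda_{X\ot Y}=(\lambda m)_{X,Y}$. If this is zero, then $\lambda m(i_X\ot i_Y)=0$ by (B). Since $i_Y$ maps onto $\oL$ and $\lambda m$ is non-degenerate, $i_X$ induces the zero map to $\oL$. Composing with the counit gives $\ev_X=0$, so $X=0$.
\end{proof}

For $E\in\cE$ we have $\ell(E^{\ot n})\le d(E)^n$, so (A) provides an algebra $A$ in $\Ind\cE$. Dividing by a maximal ideal, we may assume that $A$ is simple. Then $K=\Hom(\one,A)$ is a field. Every $A$-module in $\Ind\cE$ is a quotient of a direct sum of modules $A\ot E$ with $E\in\cE$. It is therefore a direct sum of copies of the simple modules $A$ and $A\ot\Pi$. In particular, the $A$-submodules of $A\ot_K\overline K$ correspond to the $K$-subspaces of $\overline K$, so this algebra is again simple. Replacing $A$ by it, we may assume that $K$ is algebraically closed.

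Since $A$ is commutative and transparent, the $A$-modules in $\Ind\cA$ form a closed braided monoidal category under $\ot_A$. Let $\cM_\pp$ be the full subcategory of modules of finite length.

\begin{lemma}\label{5.3}
$(1)$ For $X\in\cA$, the $A$-module $A\ot X$ has length at most $d(X)d(Y)$.\\
$(2)$ $\cM_\pp$ has finitely many simple objects up to isomorphism. Each of them has a projective cover in $\cM_\pp$, and these covers are rigid.
\end{lemma}

\begin{proof}
(1) First let $E\in\cE$ and $A\ot E\cong pA\oplus q(A\ot\Pi)$. We claim that $p+q\le d(E)$. If $\Sp^\mu$ occurs in $(k^{p|q})^{\ot n}$, then the Schur functor of $\mu$ does not kill $A\ot E$, and so it does not kill $E$. Hence $\ell(E^{\ot n})\ge\dim\Sp^\mu$. By Lemma \ref{2.1},
$$d(E)^n\ge(p+q)^n(n+1)^{-(p+q)^2}.$$
Letting $n\to\infty$ proves the claim.

Let $N$ be an $A$-module. By Lemma \ref{5.2}(2), $\Theta(N\ot Y)$ is an $A$-submodule of $N\ot Y$. Let $t(N)$ be its length. By Lemma \ref{5.2}(1), $t(N)\ge t(N')+t(N/N')$ for each submodule $N'$. By Lemma \ref{5.2}(3), $t(N)\ge1$ if $N\ne0$. Thus $\ell(N)\le t(N)$. For $N=A\ot X$ we have $\Theta(N\ot Y)=A\ot\Theta(X\ot Y)$. The claim now gives $t(N)\le d(\Theta(X\ot Y))\le d(X)d(Y)$.

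(2) Let $N$ be simple. There is a nonzero $A$-module map $\iota:A'\to\Theta(N\ot Y)\subseteq N\ot Y$, where $A'$ is $A$ or $A\ot\Pi$. It corresponds to an epimorphism $\pi:A'\ot Y^*\to N$. By (1), there are only finitely many such $N$.

Let $N_1\to N$ be an epimorphism. Then $\Theta(N_1\ot Y)\to\Theta(N\ot Y)$ is an epimorphism of semisimple $A$-modules. So $\iota$ lifts to $N_1\ot Y$, and hence $\pi$ lifts to $N_1$. In particular, every object of $\cM_\pp$ with simple top $N$ is a quotient of $A'\ot Y^*$. Choose such an object $P$ of maximal length. Given an epimorphism onto $P$ in $\cM_\pp$, a minimal subobject mapping onto $P$ also has simple top $N$, so it maps isomorphically. Thus $P$ is projective. It is a summand of $A'\ot Y^*$, and therefore rigid.
\end{proof}

Every object of $\cM_\pp$ is a quotient of some $A\ot X$ with $X\in\cA$. So $\cM_\pp$ is closed under $\ot_A$. Its Hom spaces are finite dimensional over $K$, since $\dim_K\Hom_A(A\ot X,N)\le\ell(N\ot X^*)$. The next proof follows the method of \cite{KMMZ}.

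\begin{lemma}\label{5.4}
$\cM_\pp$ is rigid. Hence it is a finite braided tensor category over $K$.
\end{lemma}

\begin{proof}
In this proof we write $XN$ for $X\ot_AN$. Let $N_1,\dots,N_m$ be the simple objects and $P_1,\dots,P_m$ their projective covers. Tensoring with a rigid object is exact and preserves projectives. The rigid objects thus act on the Grothendieck group of $\cM_\pp$ by commuting non-negative matrices. Each $N_i\ot Y$ contains $A$ or $A\ot\Pi$. So, by the proof of Lemma \ref{5.3}(2), the matrix of $A\ot Y\ot(\one\oplus\Pi)\ot Y^*$ is strictly positive. By the Perron--Frobenius theorem there is a function $v$ on $\cM_\pp$, additive on exact sequences, such that $v_i=v(N_i)>0$, $v(A)=1$ and $v(XN)=v(X)v(N)$ for rigid $X$.

The multiplicity of $P_j$ in $XP_i$ is that of $N_i$ in $X^*N_j$. Hence $\rho=\sum_iv_i[P_i]$ satisfies $[X]\rho=v(X^*)\rho$ in the real span of the classes of projective objects. Applying $v$ shows that $v(X^*)=v(X)$.

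Let $\kappa(N)$ be the value of $v$ on the projective cover of $N$. Fix $N$. The relation $[P_j]\rho=v(P_j)\rho$ gives
$$\sum_iv_i\,\kappa(P_jP_iN)=\sum_iv_i\,v(P_j)\kappa(P_iN).$$
On the other hand $\kappa(P_jP_iN)\le v(P_j)\kappa(P_iN)$, because tensoring a projective cover with $P_j$ gives an epimorphism from a projective object. So equality holds for all $i$ and $j$. It follows that tensoring the projective cover of $P_iN$ with any projective object gives a projective cover.

Let $\phi:Q_1\to Q_0$ be a minimal projective presentation of $P_iN$. The object $Q_0^*$ is projective, being a summand of $Q_0^*Q_0Q_0^*$. By the last paragraph, the image of $Q_0^*\phi$ lies in the radical of $Q_0^*Q_0$. It is therefore killed by $\ev:Q_0^*Q_0\to A$, since $A$ is simple. By adjunction $\phi=0$. So $P_iN$ is projective, and hence rigid.

Tensoring with $P_i$ is faithful, because $\ev:P_i^*P_i\to A$ is an epimorphism. By Lemma \ref{1.1}, $N$ is rigid. Its dual embeds in the dual of its projective cover, so it has finite length.
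\end{proof}

Let $G_\pp:\md H\to\cM_\pp$ be the braided monoidal functor $M\mapsto A\ot F_\pp(M)$. It kills exactly the modules in $\pp$.

\begin{theorem}\label{5.5}
Let $\pp$ be a prime ideal. The symmetric center of the finite braided tensor category $\cM_\pp$ is the category of super vector spaces, and $\FP(\cM_\pp)\le4\dim H$. For every $H$-module $M$,
$$\gamma_\pp(M)=\FP G_\pp(M).$$
\end{theorem}

\begin{proof}
Write $\cM=\cM_\pp$. If $N\in\cM$ is transparent, its double braiding with $A\ot X$ is trivial for all $X\in\cA$. So $N$ lies in $\Ind\cE$, and it is a direct sum of copies of $A$ and $A\ot\Pi$. These two objects are transparent, with self-braidings $1$ and $-1$. This proves the first assertion.

In a finite tensor category, $\FP X=\lim_n\ell(X^{\ot n})^{1/n}$. By Lemma \ref{5.3}(1),
$$b_\pp(M^{\ot n})\le\ell(G_\pp(M^{\ot n}))\le d(Y)d(M)^n.$$
Corollary \ref{2.5} now gives $\FP G_\pp(M)=\gamma_\pp(M)$.

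It remains to bound $\FP(\cM)$. Apply Lemma \ref{5.1} to $\cB=\cM$ and the extension of $G_\pp$ to $\md H'$. From now on $\oL$ and $Y$ denote the resulting objects of $\cM$, and $\ot$ is the tensor product of $\cM$. By Lemma \ref{5.1}(1) and the formula just proved, $\FP\oL\le\dim L'=2\dim H$.

Let $\cD$ be the finite tensor category of right $\oL$-comodules in $\cM$. The forgetful functor $\cD\to\cM$ is surjective, and its right adjoint sends $\one$ to $\oL$. By (D),
$$\FP(\cD)=\FP\oL\cdot\FP(\cM).$$

Define $\Phi:\cM\boxtimes\cM\to\cD$ by $\Phi(W\boxtimes N)=W\ot N$, with coaction $W\ot\delta_N$. Let $W$ carry the trivial coaction and $N$ the coaction $\delta_N$. By naturality, the braiding $N\ot W\to W\ot N$ is then a comodule map, and it makes $\Phi$ a tensor functor. The regular comodule $\oL$ is a quotient of $\Phi(Y^*\boxtimes Y)$, and every comodule $W$ embeds in the cofree comodule $W\ot\oL$. Hence $\Phi$ is surjective.

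Let $I$ be the right adjoint of $\Phi$. The multiplicity of $N_i\boxtimes N_j$ in $I(\one)$ is the dimension of
$$\Hom_\cD(\Phi(P_i\boxtimes P_j),\one)\cong\Hom_\cM(P_i,E_j),$$
where $E_j$ is the subobject of coinvariants of $P_j^*$. By Lemma \ref{5.1}(3), $E_j$ is the largest transparent subobject of $P_j^*$. It is semisimple, and $P_j^*$ has simple socle $N_j^*$. So $E_j=N_j^*$ if $N_j$ is transparent, and $E_j=0$ otherwise. Thus $I(\one)$ has exactly two composition factors, both invertible. By (D),
$$\FP(\cM)^2=2\FP(\cD).$$
Comparing the two formulas gives $\FP(\cM)=2\FP\oL\le4\dim H$.
\end{proof}

\begin{theorem}\label{5.6}
For each integer $h\ge1$ there is a number field $\mathbb K_h$ with the following property. Let $H$ be a quasitriangular Hopf algebra of dimension at most $h$ over an algebraically closed field of characteristic zero. Then $\gamma_\XX(M)$ is an algebraic integer in $\mathbb K_h$, for every ideal $\XX$ and every module $M$.
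\end{theorem}

\begin{proof}
By Theorem \ref{3.3}(2) we may assume that $\XX=\pp$ is prime. The simple objects $N_i$ of $\cM_\pp$ satisfy $\FP N_i\ge1$ and
$$\sum_i(\FP N_i)^2\le\FP(\cM_\pp)\le4h.$$
So the based ring $G_0(\cM_\pp)$ has rank at most $4h$, and its structure constants are at most $4h$. There are only finitely many such based rings. Let $\mathbb K_h$ be generated by the Frobenius--Perron dimensions of their basis elements. These numbers are eigenvalues of integer matrices, so they are algebraic integers. By Theorem \ref{5.5}, $\gamma_\pp(M)$ is a sum of such numbers.
\end{proof}

\begin{example}
Let $H=D(H_4)$, with the notation of \cite{Ch}. The non-projective indecomposable modules are the $\Omega^sV(r)$ and the $M_t(r,\eta)$, where $r\in\mathbb Z_2$, $s\in\mathbb Z$, $t\ge1$ and $\eta\in\mathbb P^1(k)$. By \cite[Section 2]{Ch}, the former are invertible modulo projectives, and $M_t(r,\alpha)\ot M_{t'}(r',\eta)$ is projective if $\alpha\ne\eta$. Moreover, for $t\le t'$,
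$$M_t(r,\eta)\ot M_{t'}(r',\eta)\cong M_t(0,\eta)\oplus M_t(1,\eta)\oplus t(t'-1)P(r+r').$$
The tensor product rules of \cite{Ch} then show that the nonzero prime ideals are the ideals $\pp_{\eta,n}$ with $1\le n\le\infty$, defined as follows. The indecomposable modules outside $\pp_{\eta,n}$ are all the $\Omega^sV(r)$, together with the $M_t(r,\eta)$ for $t\ge n$. For $n=\infty$ this is the maximal ideal, which does not depend on $\eta$. The gamma invariant of $\pp_{\eta,n}$ takes the value $1$ on the first family and $2$ on the second.
\end{example}

\begin{remark}
Our results describe $r(H)$ prime by prime and up to nilpotent elements. They do not list the prime ideals of a given $H$, and they do not give generators and relations as in \cite{Ch}. The characteristic zero hypothesis is used in Section 2 and in Deligne's theorem, so the modular representations of finite groups are not covered.
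\end{remark}

\end{document}
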